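\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\sc A short proof of the Lahtinen--Sprehn nonvanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Little is known about the mod $p$ cohomology of $GL_N\F_q$ when $q$ is a
power of $p$. Lahtinen and Sprehn showed that it contains nonzero, and even
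non-nilpotent, classes whose positive degrees are bounded linearly in $N$.
We give a short proof of their theorem for all $q$ and $N$. It needs only
the basic formulas for the transfer and the cohomology of elementary abelian
groups. We restrict each class to the principal units of a local ring with
$q^N$ elements, and evaluate the result at a single point. Up to sign, the
value is the number of units in a product of finite fields of
characteristic $p$, which is prime to $p$.
\end{abstract}

\section{Introduction}

We give a short, self-contained proof of a theorem of Lahtinen and
Sprehn~\cite{LS} on the cohomology of finite general linear groups in their
defining characteristic. Let $q=p^r$. Quillen~\cite{Quillen} determined the
cohomology of $GL_N\F_q$ at the primes other than $p$, and proved that at
$p$ the reduced cohomology disappears as $N\to\infty$. By work of Galatius,
Kupers and Randal-Williams~\cite{GKRW}, it is zero in degrees below
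$N+r(p-1)-2$ if $q\neq2$, and below $2N/3-1$ if $q=2$. In the other
direction, Milgram and Priddy~\cite{MP} found nonzero classes for $q=p$, in
degrees exponential in $N$. The theorem in question shows that no vanishing
range can grow faster than linearly:

\begin{thm}[Lahtinen--Sprehn; see Theorem~\ref{thm:main}]
\label{thm:intro}
Let $n\geq1$ and $2\leq N\leq p^n$. Then $H^*(GL_N\F_{p^r};\F_p)$ is nonzero
in degree
\[ r(2p^n-2p^{n-1}-1). \]
It contains a non-nilpotent class of degree $2r(p^n-1)$ when $p$ is odd,
and of degree $r(2^n-1)$ when $p=2$.
\end{thm}

\noindent
Taking $n$ as small as possible gives \cite[Theorem~1]{LS}. The form above
is that of \cite[\S11]{LS}, and we obtain it for the same explicit classes.
We know of no proof other than the original one. For $q=2$,
Wang~\cite{Wang} has since used $E_\infty$-algebras to find nonzero classes
in degrees close to $2N/3$ for infinitely many $N$; her result concerns
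different degrees and does not imply Theorem~\ref{thm:intro}.

The proof in \cite{LS} rests on a theory of characteristic classes. A
coproduct is constructed on $H^*(GL_2\F_q)$, and a wedge sum formula
expresses the classes of certain representations through its iterates.
These are shown to be nonzero with Lucas' theorem. A study of the socle
filtration of tensor products then carries the result to dimension $p^n$.
Parabolic induction and Steenrod operations bring it down to the other
dimensions.

Our proof of Theorem~\ref{thm:intro} uses none of these steps. They are
replaced by two observations. First, the whole group $1+\m$ of a suitable
$N$-dimensional local algebra $(R,\m)$ is an elementary abelian subgroup of
$GL_N\F_q$. The fixed points needed for the double coset formula are read
off from $\m/\m^2$, and they give the restricted class at once as a sum over
linear forms. Second, for the two classes of interest this sum does not have
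to be expanded. Its value at a basis of $\F_{p^n}$ is the number of units in
$\F_q\otimes_{\F_p}\F_{p^n}$.

The classes themselves, and the plan of detecting them on an elementary
abelian subgroup by means of Lemma~\ref{lem:fixed}, are taken from
Sprehn~\cite{Sprehn} and \cite[\S\S2, 10]{LS}. Our ring $R$ is implicit in
two cases treated there. For $N\leq p$, Sprehn uses a subgroup of the
principal units of $\F_q[t]/(t^N)$. For $q=p$, the dual of $R$ is a
submodule of the regular representation of $\F_p^n$, and such submodules
appear in \cite[\S12]{LS}. That section also derives the sum over linear
forms, for polynomial classes and $q=p$, as a consequence of the wedge sum
formula. Elementary abelian groups of units in a group algebra are familiar
as Carlson's shifted subgroups~\cite{Carlson}, and counting with the
function $c\mapsto c^{|K|-1}$ on a finite field $K$ is the device behind the
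Chevalley--Warning theorem.

Section~\ref{sec:classes} defines the classes. Sections~\ref{sec:ring}
and~\ref{sec:norm} establish the two observations, and
section~\ref{sec:main} combines them. Section~\ref{sec:further} is not
needed for Theorem~\ref{thm:intro}. It shows that the other two theorems in
the introduction of \cite{LS}, on further degrees and on $\Aut(F_N)$ and
$GL_N\Z$, also follow quickly from section~\ref{sec:ring}.

\subsection*{Conventions}

Cohomology has coefficients in $\F_p$ and tensor products are over $\F_p$,
unless we say otherwise. For an $\F_q$-vector space $V$, we write $V^*$ for
its $\F_q$-linear dual.

We take two things from the textbooks. The first is the transfer $\tr_H^G$,
with the identity $\tr_H^G\res^G_H=[G:H]$ and the double coset formula
\cite[Proposition~III.9.5]{Brown}. The second is the natural isomorphism
\[
H^*(A)\cong
\begin{cases}
\Sym(A^\vee) & \text{if } p=2,\\
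\Lambda(A^\vee)\otimes\Sym(A^\vee) & \text{if $p$ is odd},
\end{cases}
\qquad A^\vee=\Hom(A,\F_p),
\]
for a finite elementary abelian $p$-group $A$ \cite[\S3.5]{Benson}. The
exterior generators have degree $1$. The polynomial generators have degree
$1$ if $p=2$ and degree $2$ otherwise. We call the elements of the subring
$\Sym(A^\vee)$ \emph{polynomial classes}.

\section{The transfer classes}\label{sec:classes}

We begin with a description of the classes of \cite{LS} that makes no
reference to the cohomology of $GL_2\F_q$. The two descriptions are compared
in Remark~\ref{rk:same}.

Let $V$ be an $\F_q$-vector space of dimension $N\geq2$. The group
$G=GL(V)\cong GL_N\F_q$ acts transitively on the set
\[
X=\{(v,\bar w) \mid 0\neq v\in V,\ \ 0\neq\bar w\in V/\F_qv\}.
\]
Let $x=(v,\bar w)\in X$, and let $w\in V$ represent $\bar w$. The equation
\begin{equation}\label{eq:phi}
gw-w=\phi_x(g)\,v
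\end{equation}
defines a homomorphism $\phi_x\colon G_x\to\F_q$ from the stabilizer of $x$
to the additive group. It does not depend on the choice of $w$, and
$\phi_{hx}(hgh^{-1})=\phi_x(g)$ for all $h\in G$. The following class is
therefore independent of $x$.

\begin{defn}
For $\alpha\in H^*(\F_q)$ of positive degree, put
\[ \chi_\alpha^{(N)}=\tr_{G_x}^G(\phi_x^*\alpha)\in H^*(G). \]
\end{defn}

\begin{lemma}\label{lem:fixed}
If $E\leq G$ is an elementary abelian $p$-subgroup, then
\[ \res^G_E\chi_\alpha^{(N)}=\sum_{x\in X^E}(\phi_x|_E)^*\alpha. \]
\end{lemma}

\begin{proof}
By the double coset formula, the left side is the sum of the classes
$\tr_{E_x}^E\bigl((\phi_x|_{E_x})^*\alpha\bigr)$, with one $x$ from each
$E$-orbit in $X$. Suppose that $E_x\neq E$. Then
$\tr_{E_x}^E\res^E_{E_x}=[E:E_x]=0$. Since $E_x$ is a direct factor of $E$,
the map $\res^E_{E_x}$ is onto, so $\tr_{E_x}^E=0$.
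\end{proof}

\section{Units of a local ring}\label{sec:ring}

In this section we reduce the nonvanishing of $\chi_\alpha^{(N)}$ to that of
the sums
\[
S_m(\alpha)=\sum_{\lambda\in(\F_q^m)^*}\lambda^*\alpha\ \in H^*(\F_q^m),
\]
taken over all $\F_q$-linear maps $\lambda\colon\F_q^m\to\F_q$.

Fix $2\leq N\leq p^n$. List the $p^n$ basis monomials of
\[ \F_q[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p) \]
in order of nondecreasing degree. Those after the first $N$ span an ideal.
Let $R$ be the quotient by this ideal, and let $\m=(t_1,\dots,t_n)\subset R$.
Then
\[
\dim R=N,\qquad R=\F_q\oplus\m,\qquad
\m/\m^2\cong\F_q^m\quad\text{with } m=\min\{n,N-1\}.
\]
The $p$-th power map is a ring endomorphism of $R$ that kills each $t_i$, so
it kills $\m$. Hence the multiplicative group
\[ E=1+\m \]
is an elementary abelian $p$-group. It acts faithfully on $V=R^*$ by
$(uf)(s)=f(us)$, and so becomes a subgroup of $G=GL(V)$. There is a
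surjective homomorphism
\[ \ell\colon E\longrightarrow\m/\m^2\cong\F_q^m,\qquad
\ell(1+a)=a+\m^2. \]

\begin{prop}\label{prop:restriction}
For every $\alpha\in H^*(\F_q)$ of positive degree,
\[ \res^G_E\chi_\alpha^{(N)}=-\ell^*S_m(\alpha). \]
\end{prop}

\begin{proof}
We find the points $x=(v,\bar w)$ fixed by $E$. For $a\in\m$ and $f\in V$,
the linear form $(1+a)f-f$ is $s\mapsto f(as)$. So $v$ is fixed exactly when
$v(\m)=0$. There are $q-1$ such nonzero $v$, one for each value
$v(1)\in\F_q^\times$. For any of them, restriction to $\m$ identifies
$V/\F_qv$ with $\m^*$, and the same formula shows that $\bar w$ is fixed
exactly when $w(\m^2)=0$. Thus $\bar w$ ranges over the nonzero linear forms
on $\m/\m^2$.

Evaluating \eqref{eq:phi} at $1\in R$ gives $\phi_x(1+a)=w(a)/v(1)$. In
other words, $\phi_x|_E=\lambda\circ\ell$ with $\lambda=\bar w/v(1)$. Each
nonzero $\lambda$ arises from $q-1\equiv-1\pmod p$ fixed points, while
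$\lambda^*\alpha=0$ for $\lambda=0$. Now apply Lemma~\ref{lem:fixed}.
\end{proof}

If $N>p^{n-1}$, as in \cite[Theorem~1]{LS}, then $m=n$. The next lemma takes
care of the cases with $m<n$.

\begin{lemma}\label{lem:descent}
If $k\geq2$ and $S_k(\alpha)\neq0$, then $S_{k-1}(\alpha)\neq0$.
\end{lemma}

\begin{proof}
For each line $D\subset\F_q^k$, choose a linear map
$\pi_D\colon\F_q^k\to\F_q^{k-1}$ with kernel $D$. Then
$\pi_D^*S_{k-1}(\alpha)$ is the sum of the $\lambda^*\alpha$ with
$D\subset\ker\lambda$. Every $\ker\lambda$ is nonzero, so the number of
lines in it is $1$ modulo $q$. Therefore
$S_k(\alpha)=\sum_D\pi_D^*S_{k-1}(\alpha)$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $2\leq N\leq p^n$, let $\alpha$ have positive degree, and suppose that
$S_n(\alpha)\neq0$. Then $\chi_\alpha^{(N)}\neq0$. If $\alpha$ is a
polynomial class, then $\chi_\alpha^{(N)}$ is non-nilpotent.
\end{cor}

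\begin{proof}
By Lemma~\ref{lem:descent}, $S_m(\alpha)\neq0$. If $\alpha$ is polynomial,
then so is $S_m(\alpha)$, which is thus non-nilpotent. A surjection of
elementary abelian groups splits, so the ring homomorphism $\ell^*$ is
injective. Both claims now follow from Proposition~\ref{prop:restriction}.
\end{proof}

\section{The norm form}\label{sec:norm}

We now exhibit two classes $\alpha$ with $S_n(\alpha)\neq0$. In both cases
we prove this by computing one value of $S_n(\alpha)$, in the following
sense.

Let $A$ be an elementary abelian $p$-group, and put $K=\F_{p^n}$. Each
element of $A^\vee$ extends to a $K$-linear form on $A\otimes K$. Hence
$f\in\Sym(A^\vee)$ has a value $f(e)\in K$ at every point $e\in A\otimes K$,
and $\theta\in\Lambda^r(A^\vee)$ gives an alternating form on $A\otimes K$
by the rule $(\xi_1\cdots\xi_r)(u_1,\dots,u_r)=\det(\xi_i(u_j))$. For $p$
odd, evaluation at $(u_1,\dots,u_r;e)$ means the linear map
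\[
\Lambda^r(A^\vee)\otimes\Sym(A^\vee)\longrightarrow K,\qquad
\theta f\longmapsto\theta(u_1,\dots,u_r)\,f(e).
\]
A pullback $\lambda^*\alpha$ is evaluated by applying $\lambda\otimes1$ to
all the arguments and then evaluating $\alpha$. We write $\lambda$ for
$\lambda\otimes1$.

Choose an $\F_p$-basis $b_1,\dots,b_r$ of $\F_q$, and let $M_j$ be the
matrix of multiplication by $b_j$. The dual basis gives polynomial
generators $\eta_j$ of $H^*(\F_q)$ and, for $p$ odd, exterior generators
$\xi_j$. Define the \emph{norm form} and, for $p$ odd, the \emph{volume
form} by
\[
\nu=\det(\eta_1M_1+\dots+\eta_rM_r),\qquad \omega=\xi_1\cdots\xi_r.
\]
For $z$ in the $K$-algebra $L=\F_q\otimes K$, the value $\nu(z)$ is the
determinant of multiplication by $z$ on $L$. In particular $\nu(z)\neq0$ if
and only if $z$ is a unit, and for $p$ odd
\begin{equation}\label{eq:volume}
\omega(b_1z,\dots,b_rz)=\nu(z).
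\end{equation}

\begin{prop}\label{prop:units}
The class $S_n(\nu^{p^n-1})$ is nonzero. For $p$ odd, so is
$S_n(\omega\nu^{p^n-p^{n-1}-1})$.
\end{prop}

\begin{proof}
Since $\F_q$ is separable over $\F_p$, the ring $L$ is a product of finite
fields of characteristic $p$. Hence $|L^\times|\equiv\pm1\pmod p$. We show
that both classes take the value $|L^\times|$.

Let $e_1,\dots,e_n$ be an $\F_p$-basis of $K$, and put
\[ e=(1\otimes e_1,\dots,1\otimes e_n)\in L^n=\F_q^n\otimes K. \]
The linear form $\lambda$ with coefficients $a_1,\dots,a_n\in\F_q$ sends $e$
to $\sum_i a_i\otimes e_i$. So $z=\lambda(e)$ runs through $L$ exactly once
as $\lambda$ runs through $(\F_q^n)^*$. Since $|K^\times|=p^n-1$, the value
of the first class at $e$ is
\[ \sum_{z\in L}\nu(z)^{p^n-1}=|L^\times|. \]

For the second class, let $\sigma$ be the automorphism
$c\mapsto c^{p^{n-1}}$ of $K$, acting on $L$ and $L^n$ through the factor
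$K$. If $\lambda(e)=z$, then $\lambda(b_j\sigma e)=b_j\sigma z$. Moreover
$\nu(\sigma z)=\nu(z)^{p^{n-1}}$, because $\nu$ has coefficients in $\F_p$.
By \eqref{eq:volume}, the value of the second class at
$(b_1\sigma e,\dots,b_r\sigma e;\,e)$ is therefore
\[
\sum_{z\in L}\nu(\sigma z)\,\nu(z)^{p^n-p^{n-1}-1}
=\sum_{z\in L}\nu(z)^{p^n-1}=|L^\times|.\qedhere
\]
\end{proof}

\section{Nonvanishing on $GL_N\F_q$}\label{sec:main}

We can now prove Theorem~\ref{thm:intro} in its explicit form.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $2\leq N\leq p^n$.
\begin{enumerate}[(i)]
\item For $\alpha=\nu^{p^n-1}$, the class
$\chi_\alpha^{(N)}\in H^*(GL_N\F_q)$ is non-nilpotent. Its degree is
$2r(p^n-1)$ if $p$ is odd, and $r(2^n-1)$ if $p=2$.
\item For $p$ odd and $\alpha=\omega\nu^{p^n-p^{n-1}-1}$, the class
$\chi_\alpha^{(N)}\in H^*(GL_N\F_q)$ is nonzero. Its degree is
$r(2p^n-2p^{n-1}-1)$.
\end{enumerate}
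\end{thm}

\begin{proof}
Combine Corollary~\ref{cor:criterion} with Proposition~\ref{prop:units}. The
degrees are as stated because $\deg\nu=r$ for $p=2$, while $\deg\nu=2r$ and
$\deg\omega=r$ for $p$ odd.
\end{proof}

\noindent
For $p=2$ we have $2p^n-2p^{n-1}-1=2^n-1$, so (i) supplies both classes
required in Theorem~\ref{thm:intro}. This completes the proof of that
theorem.

\begin{remark}\label{rk:same}
Our classes agree with those of \cite{LS}. There, the class attached to
$\beta\in H^{>0}(GL_2\F_q)$ is $\tr_P^G(\pi^*\beta)$, where $P$ is the
stabilizer of $\F_q^2\subset\F_q^N$ and $\pi\colon P\to GL_2\F_q$ is the
action on that plane. Let $x\in X$ be given by the first two basis vectors.
Then $G_x=\pi^{-1}(U)$ and $\phi_x=\pi|_{G_x}$, where $U\cong\F_q$ is the
upper unitriangular group. Since $[P:G_x]=(q^2-1)(q-1)\equiv1\pmod p$, we
get $\tr_P^G(\pi^*\beta)=\chi_\alpha^{(N)}$ for $\alpha=\beta|_U$.

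Now extend coefficients to $\F_q$. The generators $x_j$ and $y_j$ of
$H^*(\F_q;\F_q)$ used in \cite{LS} are, up to scalars, the exterior and
polynomial generators given by the additive maps $a\mapsto a^{p^j}$, for
$0\leq j<r$. We normalize them in this way. The matrices $M_i$ are
simultaneously diagonalizable over $\F_q$, with diagonal entries
$b_i^{p^j}$, so $\nu=y_0\cdots y_{r-1}$. Also $\omega$ is a nonzero multiple
of $x_0\cdots x_{r-1}$, as both span the top exterior power. Thus, up to
nonzero scalars, Theorem~\ref{thm:main} concerns the two classes named in
\cite[\S11]{LS}.
\end{remark}

\section{Further degrees and other groups}\label{sec:further}

Corollary~\ref{cor:criterion} applies to other powers of $\nu$ as well. For
these we use the multinomial argument of \cite[\S9]{LS} in place of the
count of units. Write $s_p(d)$ for the sum of the base $p$ digits of $d$.
For $q=p$, the next theorem is the second nonvanishing theorem of
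\cite[\S11]{LS}, and for $q=2$ it is \cite[Theorem~2]{LS}.

\begin{thm}\label{thm:digits}
Let $2\leq N\leq p^n$ and $k\geq n$. Suppose that either
\begin{enumerate}[(i)]
\item $\alpha=\nu^d$ and $s_p(d)=k(p-1)$, or
\item $p$ is odd, $\alpha=\omega\nu^d$ and $s_p(d)=k(p-1)-1$.
\end{enumerate}
Then $S_n(\alpha)\neq0$. Consequently $\chi_\alpha^{(N)}$ is nonzero, and in
case (i) it is non-nilpotent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:descent} and Corollary~\ref{cor:criterion}, it is enough
to show that $S_k(\alpha)\neq0$. The base $p$ expansion writes $d$ as a sum
of $s_p(d)$ powers of $p$. Sort them into $k$ groups of size $p-1$, except
that in case (ii) the first group has size $p-2$. Let $d_1,\dots,d_k$ be the
sums of the groups. These are positive multiples of $p-1$, provided that in
case (ii) we replace $d_1$ by $d_1+1$. They add up to $d$ without carries,
so the multinomial coefficient $C=d!/(d_1!\cdots d_k!)$ is prime to $p$ by
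Lucas' theorem.

Extend coefficients to $\F_q$ as in Remark~\ref{rk:same}, and rescale
$\omega$ to equal $x_0\cdots x_{r-1}$. Let $x_{ij}$ and $y_{ij}$ be the
pullbacks of $x_j$ and $y_j$ along the $i$-th coordinate of $\F_q^k$. If
$\lambda$ has coefficients $a_1,\dots,a_k$, then
$\lambda^*y_j=\sum_ia_i^{p^j}y_{ij}$, and likewise for $x_j$. In case (i),
the coefficient of $\prod_{i,j}y_{ij}^{d_i}$ in $\lambda^*\alpha$ is
therefore
\[ C^r\,\nu(a_1)^{d_1}\cdots\nu(a_k)^{d_k}. \]
In case (ii), the coefficient of
$x_{1,0}\cdots x_{1,r-1}\prod_{i,j}y_{ij}^{d_i}$ is this number times
$\nu(a_1)$. The norm of a nonzero element of $\F_q$ lies in $\F_p^\times$.
So in both cases the coefficient is $C^r$ if all $a_i\neq0$, and is zero
otherwise. Its sum over $\lambda$ is $(q-1)^kC^r\neq0$.
\end{proof}

Finally we recover \cite[Theorem~3]{LS}, by the factorization through the
symmetric group used in \cite[\S13]{LS}.

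\begin{cor}
Let $q=p$ and $N=p^n$. The classes of Theorem~\ref{thm:digits} pull back to
nonzero classes on $GL_N\Z$ and on the automorphism group $\Aut(F_N)$ of the
free group. In case (i) the pullbacks are non-nilpotent.
\end{cor}

\begin{proof}
Here $R$ is the group algebra of
$A=\langle1+t_1,\dots,1+t_n\rangle\leq E$, and $\ell$ maps $A$
isomorphically onto $\F_p^n$. By Proposition~\ref{prop:restriction},
$\chi_\alpha^{(N)}$ restricts to $-S_n(\alpha)$ on $A$. This class is
nonzero, and in case (i) it is polynomial. The group $A$ permutes a basis of
$R$, and hence the dual basis of $V$. In that basis its inclusion into $G$
factors as
\[
A\longrightarrow\Sigma_N\longrightarrow\Aut(F_N)\longrightarrow
GL_N\Z\longrightarrow GL_N\F_p.\qedhere
\]
\end{proof}

\end{document}
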